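\documentclass{article}
\usepackage{amssymb,amsmath,theorem}

\newcounter{punct}[section]
\renewcommand{\thepunct}{\thesection.\arabic{punct}}
\newcommand{\punct}[1]{\par\medskip\refstepcounter{punct}{\bf\thepunct. #1}\ }
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\indef}{indef}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\codim}{codim}
\def\GL{\mathrm{GL}}
\def\F{\mathbb F}
\def\V{\mathbb V}
\def\C{\mathbb C}
\def\bG{\mathbf G}
\def\cH{\mathcal H}
\def\cB{\mathcal B}
\def\rt{\rightarrowtail}
\def\la{\langle}
\def\ra{\rangle}
\def\sm{\smallskip}

\begin{document}

\begin{center}
\Large\bf
Polyhomomorphisms and the unitary dual of the group of linear operators in $\F_q((t))$
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
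\end{center}

{\small Let $\bG$ be the group of continuous measure preserving linear automorphisms of the locally compact space $\V=\F_q((t))$. For prime $q$, Neretin identified the weak closure of $\bG$ with a semigroup $\Gamma$ of polyhomomorphisms and extended unitary representations of $\bG$ to $\Gamma$. We show, for all $q$, that $\Gamma$ is universal: every continuous homomorphism from $\bG$ to a compact semigroup with separately continuous product extends to $\Gamma$. We then find all unitary representations of $\bG$ and the action of $\Gamma$ in them. This proves Neretin's conjecture on the spherical character and completes his partial classification. For arbitrary locally compact groups we characterize the operators of polyhomomorphisms by one quadratic equation, which removes unimodularity from the theorem on their products.}

\section{Polyhomomorphisms and representations}

{\it All locally compact groups below are second countable and carry fixed left Haar measures. They need not be unimodular.} We write $|A|$ for the measure of a set $A$, and $I_A$ both for its indicator function and for multiplication by this function. The left regular representation is denoted by $\lambda$. Sets of operators carry the weak operator topology, and representations of groups are strongly continuous.

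The main results are Theorems \ref{th:universal} and \ref{th:dual}. Numbers of statements in \cite{N1}, \cite{N2} refer to the arXiv versions.

\punct{Polyhomomorphisms and their operators.}
For a subgroup $R\subset G\times H$, denote by $\dom R\subset G$ and $\im R\subset H$ its projections, and put
$$\ker R=\{g:(g,1)\in R\},\qquad \indef R=\{h:(1,h)\in R\}.$$
For a second subgroup $S\subset H\times K$, the subgroup $SR$ consists of all $(g,k)$ such that $(g,h)\in R$ and $(h,k)\in S$ for some $h$.

Following \cite{N1}, a {\it polyhomomorphism} $R^\circ:G\rt H$ is either the zero measure on $G\times H$, or a left Haar measure $\rho$ of a closed subgroup $R\subset G\times H$ whose marginals do not exceed the Haar measures of $G$ and $H$. By the Cauchy--Schwarz inequality, the formula
$$\la \Pi(R^\circ)\psi,\varphi\ra=\int \overline{\varphi(g)}\,\psi(h)\,d\rho(g,h)$$
defines a contraction $\Pi(R^\circ):L^2(H)\to L^2(G)$.

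If $R^\circ\ne0$, then $\ker R$, $\indef R$ are compact and $\dom R$, $\im R$ are open. The marginals are the Haar measures of $G$ and $H$, restricted to $\dom R$ and $\im R$ and multiplied by constants $\alpha(R^\circ),\beta(R^\circ)\in(0,1]$. For unimodular groups this is \cite[Proposition 1.2]{N1}; Lemma \ref{l:local} covers the general case.

\punct{An equation for polyhomomorphisms.}
Let $W_G$ be the Kac--Takesaki operator in $L^2(G\times G)$, given by $W_GF(x,y)=F(x,x^{-1}y)$.

\begin{theorem}\label{th:equation}
A bounded operator $T:L^2(H)\to L^2(G)$ satisfies
\begin{equation}\label{eq:W}
W_G\,(T\otimes T)=(T\otimes T)\,W_H
\end{equation}
if and only if $T=c\,\Pi(R^\circ)$ for some $c\in\C$ and some polyhomomorphism $R^\circ$.
\end{theorem}

\begin{corollary}\label{cor:product}
{\rm a)} The set of operators of polyhomomorphisms $G\rt H$ is weakly closed.

{\rm b)} Let $R^\circ:G\rt H$ and $S^\circ:H\rt K$ be nonzero. Then $\Pi(R^\circ)\Pi(S^\circ)=\Pi(P^\circ)$, where $P^\circ$ is a polyhomomorphism with subgroup $SR$ and
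$$\alpha(P^\circ)=\frac{\alpha(R^\circ)\alpha(S^\circ)}{[\indef R:\indef R\cap\dom S]},\qquad
\beta(P^\circ)=\frac{\beta(R^\circ)\beta(S^\circ)}{[\ker S:\ker S\cap\im R]}.$$
\end{corollary}

See Subsects. \ref{ss:equation}--\ref{ss:product} for the proofs. For unimodular groups the corollary is \cite[Proposition 1.4, Theorem 1.5]{N1}.

\punct{The group $\bG$ and the semigroup $\Gamma$.}
Let $\F$ be the field with $q$ elements, where $q$ is any prime power. Regard $\V=\F((t))$ as a locally compact linear space over $\F$. A {\it lattice} is a compact open subspace of $\V$. Each lattice is isomorphic to the product $\F^{\mathbb N}$, and each linear complement of a lattice is discrete and of countably infinite dimension. We normalize the Haar measure so that measures of lattices are the integer powers of $q$.

Let $\GL(\V)$ be the group of continuous linear automorphisms of $\V$. Define $\delta(g)$ by $|gA|=\delta(g)|A|$, and let $\bG=\GL^0(\V)$ be the kernel of $\delta$.

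A {\it window} is a pair of lattices $w=(L,M)$ with $L\subset M$. Its {\it type} is the pair of integers $a\le b$ given by $|L|=q^a$, $|M|=q^b$. We put $E_w=M/L$ and write $(L',M')\le(L,M)$ if $L\subset L'\subset M'\subset M$. Let $P_w\subset\bG$ be the stabilizer of $w$, and $Q_w$ the kernel of the surjection $P_w\to\GL(E_w)$. The subgroups $Q_w$ form a base of neighborhoods of $1$ in $\GL(\V)$.

Denote by $\theta_w$ the orthogonal projection in $L^2(\V)$ onto the $L$-invariant functions supported by $M$. We identify its range with the space $\C[E_w]$ of functions on $E_w$. The windows form a directed set, and $\theta_w\to1$ strongly.

We identify $g\in\bG$ with the unitary operator $f(v)\mapsto f(g^{-1}v)$, which is the operator of a polyhomomorphism with subgroup $\{(gv,v)\}$. Let $\Gamma$ consist of $0$ and of all operators $\Pi(R^\circ)$ in $L^2(\V)$ such that $R$ is an $\F$-subspace and
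$$\alpha(R^\circ),\ \beta(R^\circ)\in\{1,q^{-1},q^{-2},\dots\}.$$

\begin{theorem}\label{th:universal}
{\rm a)} $\Gamma$ is the weak closure of $\bG$.

{\rm b)} Let $\Sigma$ be a compact Hausdorff semigroup with separately continuous product. Every continuous homomorphism $\bG\to\Sigma$ extends uniquely to a continuous homomorphism $\Gamma\to\Sigma$.
\end{theorem}

This is proved in Subsects. \ref{ss:frames}--\ref{ss:universal}. In other words, $\Gamma$ is the weakly almost periodic compactification of $\bG$. In particular, every uniformly bounded representation $\pi$ of $\bG$ in a reflexive Banach space extends to $\Gamma$, and the weak closure of $\pi(\bG)$ is $\pi(\Gamma)$. For prime $q$, part a) is \cite[Theorem 1.9]{N1}, and the case of unitary representations in b) is \cite[Theorem 1.10]{N1}.

\punct{The unitary dual.}
We define two series of representations.

\sm
{\sc The first series.} Let $k\ge0$. The group $\GL(k,\F)$ acts on $\V^k=\V\otimes\F^k$ and commutes with $\bG$. Hence
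$$L^2(\V^k)=\bigoplus_\sigma \cH_{k,\sigma}\otimes\sigma,$$
where $\sigma$ runs over the irreducible representations of $\GL(k,\F)$. Denote by $\pi_{k,\sigma}$ the representation of $\bG$ in $\cH_{k,\sigma}$. For $k=0$ it is trivial.

\sm
{\sc The second series.} Let $a\le b$, and let $\tau$ be an irreducible representation of $\GL(b-a,\F)$. For a window $w$ of type $(a,b)$ regard $\tau$ as a representation of $P_w$, and let $\pi_{a,b,\tau}$ be the induced representation of $\bG$. It acts in a Hilbert sum $\bigoplus\cH_w$ over all windows of type $(a,b)$, and $g$ sends $\cH_w$ to $\cH_{gw}$.

\begin{theorem}\label{th:dual}
{\rm a)} The representations $\pi_{k,\sigma}$ and $\pi_{a,b,\tau}$ are nonzero, irreducible and pairwise inequivalent.

{\rm b)} Every unitary representation of $\bG$ is a direct sum of copies of them.

{\rm c)} In $\pi_{k,\sigma}$ an element $\gamma\in\Gamma$ acts by the restriction of $\gamma^{\otimes k}$. In $\pi_{a,b,\tau}$ it acts on $\cH_w$ as $g$ if $\gamma\theta_w=g\theta_w$ for some $g\in\bG$, and as zero if there is no such $g$.

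In particular, the central element $q^{-1}\cdot1\in\Gamma$ acts by $q^{-k}$ in $\pi_{k,\sigma}$ and by $0$ in $\pi_{a,b,\tau}$.
\end{theorem}

The proof takes Subsects. \ref{ss:Z}--\ref{ss:zero}.

\begin{corollary}\label{cor:full}
The irreducible unitary representations of $\GL(\V)$ are, without repetitions, the following.

{\rm 1)} The extensions of $\pi_{k,\sigma}$ given by
$f(v)\mapsto \zeta^{\log_q\delta(g)}\delta(g)^{-k/2}f(g^{-1}v)$, where $\zeta\in\C$, $|\zeta|=1$.

{\rm 2)} The representations induced from irreducible representations of $P_w/Q_w=\GL(n,\F)$, with one window $w$ for each $n\ge0$.
\end{corollary}

It is derived in Subsect. \ref{ss:full}.

\punct{Earlier work.}
The closest result is Neretin's paper \cite{N2}. It describes the double cosets of the groups $Q_w$ in terms of linear relations and proves that $\bG$ has type I. To an irreducible representation it attaches a {\it spherical character} $z\in[0,1]$, which is the scalar by which $q^{-1}\cdot1$ acts. It shows that the representation is determined by $z$, a minimal window with nonzero $Q_w$-fixed vectors, and the action of $\GL(E_w)$ on these vectors. It leaves open which data occur for $z>0$, and its Conjecture 1.12 asserts that $z$ is $0$ or $p^{-k}$, where $p$ is the characteristic.

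By Theorem \ref{th:dual}, the values of $z$ are exactly $0,1,q^{-1},q^{-2},\dots$. The data occurring for $z=q^{-k}$ are as follows. For each $\sigma$, take the least $n$ such that $\sigma$ occurs in the space of functions on $n\times k$ matrices, together with the action of $\GL(n,\F)$ on the multiplicity space. This finite correspondence is studied by Gurevich and Howe \cite{GH}. The parametrization for $z=0$ is already in \cite{N2}, and Lemma \ref{l:frames} below is a form of the description of double cosets given there. We reprove both.

Several tools come from elsewhere.

\sm
--- Our M\"obius sums are those of Knop \cite{Kn}. His category of linear relations degenerates at the parameters $q^k$, and its semisimple quotient is then the category of representations of $\GL(k,\F)$. Lemmas \ref{l:positive} and \ref{l:vanish} show that unitarity forces both these parameters and this quotient. The numbers $q^{-k}$ also appear in Skudlarek's list \cite{Sk} of characters of the finitary group $\GL(\infty,\F)$.

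--- The commuting projections of Subsect. \ref{ss:zero} follow the pattern of Olshanski \cite{Ol} and Tsankov \cite{Ts}.

--- The proof of universality uses Grothendieck's double limits \cite{Gr}, as Ben Yaacov and Tsankov \cite{BT} do for Roelcke precompact groups. The results of \cite{Ts}, \cite{BT} do not cover $\bG$, since $Q_w\backslash\bG/Q_w$ is infinite.

--- Equations similar to (\ref{eq:W}) define pre-subgroups \cite{BBS} and group-like projections \cite{FK} of quantum groups.

\section{Proofs}

\punct{Proof of Theorem \ref{th:equation}.}\label{ss:equation}
Consider two conditions on a bounded operator $T:L^2(H)\to L^2(G)$ and a closed subgroup $R\subset G\times H$:

\sm
(i) $\lambda(g)T=T\lambda(h)$ for all $(g,h)\in R$;

(ii) $I_ATI_B=0$ for all Borel sets $A,B$ with $(A\times B)\cap R=\varnothing$.

\sm
Both hold for $T=\Pi(R^\circ)$.

\begin{lemma}\label{l:local}
Let $T\ne0$ and $R$ satisfy {\rm(i)} and {\rm(ii)}. Then $\ker R$, $\indef R$ are compact and $\dom R$, $\im R$ are open. The marginals of a left Haar measure of $R$ are left Haar measures of $\dom R$ and $\im R$. So a small enough Haar measure is a polyhomomorphism $R^\circ$, and $T$ is a multiple of $\Pi(R^\circ)$.
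\end{lemma}

{\sc Proof.} Functions in the range of $T$ are $\ker R$-invariant by (i). Matrix elements of $\lambda$ vanish at infinity, so $\ker R$ is compact. By (ii), these functions vanish outside the $\sigma$-compact subgroup $\dom R$. This subgroup therefore has positive measure, and it is open by the Steinhaus--Weil theorem. The operator $T^*$ gives the same for $\indef R$ and $\im R$.

By the open mapping theorem, the projections of $R$ onto $\dom R$ and $\im R$ are quotient maps with compact kernels. This proves the claim about marginals and gives topological isomorphisms
$$X:=R/(\ker R\times\indef R)\simeq\dom R/\ker R\simeq\im R/\indef R.$$
The ranges of $T$ and $T^*$ lie in the corresponding copies of $L^2(X)$ in $L^2(G)$ and $L^2(H)$. So $T$ reduces to an operator in $L^2(X)$. By (ii), $I_ATI_{X\setminus A}=0$ for every Borel $A\subset X$. Hence $T$ commutes with all $I_A$ and is a multiplication operator. By (i) it commutes with left translations, so it is a scalar. The same applies to $\Pi(R^\circ)\ne0$. \hfill$\square$

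\sm
Pairing the first tensor factor in (\ref{eq:W}) with $\psi\in L^2(H)$ and $\varphi\in L^2(G)$, we get the equivalent system
\begin{equation}\label{eq:slice}
\lambda\bigl(\overline\varphi\cdot T\psi\bigr)\,T=T\,\lambda\bigl(\overline{T^*\varphi}\cdot\psi\bigr),
\end{equation}
where $\lambda(u)=\int u(x)\lambda(x)\,dx$. For $T=\Pi(R^\circ)$ the two sides are the integrals of $\lambda(g)T$ and $T\lambda(h)$ against $\overline{\varphi(g)}\psi(h)\,d\rho(g,h)$. They agree by (i).

Conversely, let $T\ne0$ satisfy (\ref{eq:slice}). Let $R$ be the closed subgroup of all $(g,h)$ with $\lambda(g)T=T\lambda(h)$. By the lemma, it suffices to check (ii).

Let $U_j$, $V_j$ be decreasing bases of neighborhoods of points $g$, $h$. Suppose that $c_j=\|I_{U_j}TI_{V_j}\|>0$ for all $j$. Choose unit vectors $\varphi_j,\psi_j$ supported by $U_j,V_j$ with $t_j=\la T\psi_j,\varphi_j\ra\ge c_j/2$. The functions
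$$u_j=t_j^{-1}\,\overline{\varphi_j}\cdot T\psi_j,\qquad v_j=t_j^{-1}\,\overline{T^*\varphi_j}\cdot\psi_j$$
are supported by $U_j$ and $V_j$, have integral $1$, and have $L^1$-norm at most $2$. Thus $\lambda(u_j)\to\lambda(g)$ and $\lambda(v_j)\to\lambda(h)$ strongly, and (\ref{eq:slice}) gives $(g,h)\in R$.

So each point outside $R$ has a neighborhood $U\times V$ with $I_UTI_V=0$. If $A,B$ are compact and $A\times B$ misses $R$, we can cut $A$ and $B$ into finitely many Borel pieces so that each product of pieces lies in such a neighborhood. This gives (ii) for compact sets, and inner regularity gives it for Borel sets. \hfill$\square$

\punct{Proof of Corollary \ref{cor:product}.}\label{ss:product}
Consider the contractions $T$ that satisfy (\ref{eq:W}) and such that both $T$ and $T^*$ preserve the class of $L^2$-functions with values in $[0,1]$. By Theorem \ref{th:equation}, these are exactly the operators of polyhomomorphisms. The conditions survive weak limits and products. This proves a) and the existence of $P^\circ$.

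We have $\Pi(R^\circ)\psi(g)=\int\psi\,d\mu_g$. Here $\mu_g$ is the uniform measure of mass $\alpha(R^\circ)$ on the compact coset $\{h:(g,h)\in R\}$, and $\mu_g=0$ for $g\notin\dom R$. Let $\nu_h$ be the analogous measures for $S^\circ$. The product is then given by the measures $\int\nu_h\,d\mu_g(h)$. Such a measure is carried by $\{k:(g,k)\in SR\}$. For $g$ in the open subgroup $\dom SR$, its mass is
$$\alpha(S^\circ)\,\mu_g(\dom S)=\alpha(R^\circ)\alpha(S^\circ)\big/[\indef R:\indef R\cap\dom S].$$
So $P^\circ$ is nonzero and is carried by the $\sigma$-compact subgroup $SR$. By (i) it is left invariant under $SR$, whence $SR\subset P$. A subgroup of full Haar measure is the whole group, so $SR=P$. We have also found $\alpha(P^\circ)$, and passing to adjoints gives $\beta(P^\circ)$. \hfill$\square$

\punct{Pairs of frames.}\label{ss:frames}
Fix a window $w=(L,M)$, and put $E=E_w$, $n=\dim E$. A {\it frame} is a pair $x=(K,\varphi)$, where $K$ is a lattice with $|K|=|L|$ and $\varphi:E\to\V/K$ is a linear embedding. We view the values of $\varphi$ as subsets of $\V$. The tautological frame $x_0$, with $K=L$, has stabilizer $Q_w$.

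The {\it invariants} of a pair of frames $(x,x')$ are
$$R=\{(u,u')\in E\oplus E:\ \varphi(u)\cap\varphi'(u')\ne\varnothing\},\qquad d=\dim K/(K\cap K').$$
Call a pair $(R,d)$, consisting of a subspace and an integer, {\it admissible} if $d\ge\dim\ker R$ and $d\ge\dim\indef R$. For a subspace $R$ we put $C=(E\oplus E)/R$ and write
\begin{equation}\label{eq:kappa}
R=\{(u,u'):\kappa u=\kappa'u'\}
\end{equation}
with linear maps $\kappa,\kappa':E\to C$.

\begin{lemma}\label{l:frames}
The invariants give a bijection from the set of $\bG$-orbits on pairs of frames to the set of admissible pairs.
\end{lemma}

{\sc Proof.} The map $\varphi$ embeds $\ker R$ in $(K+K')/K$, which has dimension $d$. The same argument applies to $\indef R$, so the invariants are admissible.

Given an admissible pair, take a direct sum $N\oplus A\oplus A'\oplus C\subset\V$, where $N$ is a lattice of measure $q^{-d}|L|$ and $\dim A=\dim A'=d$. Choose linear maps $j:E\to A'$ injective on $\ker R$, and $j':E\to A$ injective on $\indef R$. Put $K=N+A$, $K'=N+A'$ and
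$$\varphi(u)=\kappa u+ju+K,\qquad\varphi'(u')=\kappa'u'+j'u'+K'.$$
These are frames with invariants $(R,d)$.

To prove uniqueness, fix a basis of $R$ of the form $(u_i,0)$, $(0,u_i')$, $(s_i,s_i')$, where the $u_i$ span $\ker R$ and the $u_i'$ span $\indef R$. The vectors $u_i,s_i$ are independent; complete them to a basis of $E$ by vectors $t_i$. Complete $u_i',s_i'$ by $t_i'$ in the same way.

Let $(x,x')$ have invariants $(R,d)$, and put $N=K\cap K'$. Pick one vector in each of the nonempty sets
$$\varphi(u_i)\cap K',\quad K\cap\varphi'(u_i'),\quad \varphi(s_i)\cap\varphi'(s_i'),\quad \varphi(t_i),\quad\varphi'(t_i').$$
The vectors of the first kind are independent modulo $K$; complete them to a basis of $K'$ modulo $N$. Likewise, complete those of the second kind to a basis of $K$ modulo $N$. We get a list of $2d+2n-\dim R$ vectors.

Let $Y$ be the span of all cosets $\varphi(u)$, $\varphi'(u')$. The list spans $Y$ modulo $N$. Since $Y/(K+K')\simeq(E\oplus E)/R$, it is a basis of $Y/N$. Both frames can be read off from $N$ and the list.

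Given another pair with the same invariants, choose a topological isomorphism between the two lattices $N$, match the two lists, and match linear complements of the two lattices $Y$. We get an element of $\GL(\V)$ taking one pair to the other. It lies in $\bG$, because both lattices $N$ have measure $q^{-d}|L|$. \hfill$\square$

\sm
Taking $x=x'$, we see that $\bG$ is transitive on frames. Thus the double cosets $Q_wgQ_w$ are classified by the invariants of $(x_0,gx_0)$.

\punct{The closure of $\bG$.}
For a subspace $R\subset E\oplus E$, define an operator $T_R=\theta_wT_R\theta_w$ by
$$T_Rf(u)=\sum_{u':\,(u,u')\in R}f(u'),\qquad f\in\C[E].$$
Let $\Gamma_w$ be the set of operators $q^{-d}T_R$ with $(R,d)$ admissible. These operators are distinct, and $\Gamma_w\cup\{0\}$ is a compact set whose only accumulation point is $0$.

The matrix of $\theta_wg\theta_w$ has entries $|u\cap gu'|/|L|$. Therefore
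\begin{equation}\label{eq:compress}
\theta_wg\theta_w=q^{-d}T_R,
\end{equation}
where $(R,d)$ are the invariants of $(x_0,gx_0)$. By Lemma \ref{l:frames}, $\theta_w\bG\theta_w=\Gamma_w$. Since $\theta_w\to1$, a contraction $T$ lies in the weak closure of $\bG$ if and only if
\begin{equation}\label{eq:criterion}
\theta_wT\theta_w\in\Gamma_w\cup\{0\}\quad\text{for all }w.
\end{equation}

{\sc Proof of Theorem \ref{th:universal}.a.} By Corollary \ref{cor:product}.a, each element of the closure has the form $\Pi(R^\circ)$. It commutes with $\F^\times\subset\bG$, so $R$ is a subspace if $R^\circ\neq0$.

Now let $R^\circ$ be any nonzero polyhomomorphism for which $R$ is a subspace. Then
$$\theta_w\Pi(R^\circ)\theta_w=c\,T_{R_w},\qquad c=\rho(L\times L)/|L|>0,$$
where $R_w$ is the image of $R\cap(M\times M)$ in $E\oplus E$. The compact space $R\cap(L\times\V)$ has measure $\alpha(R^\circ)\,|L\cap\dom R|$, and $R\cap(L\times L)$ is an open subspace of it. So $c/\alpha(R^\circ)$ is an integer power of $q$, and similarly so is $c/\beta(R^\circ)$.

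The bounds on the marginals show that the row and column sums of $cT_{R_w}$ are at most $1$. That is, $c\,\#\indef R_w\le1$ and $c\,\#\ker R_w\le1$. Hence (\ref{eq:criterion}) holds exactly when $\alpha(R^\circ)$ and $\beta(R^\circ)$ are powers of $q$. \hfill$\square$

\sm
Thus $\Gamma$ is a compact metrizable semigroup with separately continuous product, closed under adjoints. By its definition it contains the scalar $q^{-1}$, the operators $I_M$, and the operators $A_L$ of averaging over lattices $L$. So it contains $\theta_w=A_LI_M$, and $\theta_w\Gamma\theta_w=\Gamma_w\cup\{0\}$.

A product of elements of $\Gamma_w$ has a positive entry at $(0,0)$. Hence $\Gamma_w$ is a semigroup closed under adjoints. Also $\Gamma_w\subset\Gamma_{w'}$ for $w\le w'$.

\punct{Universality.}\label{ss:universal}
We use Lawson's theorem \cite{La}: {\it in a compact Hausdorff monoid $\Sigma$ with separately continuous product, the left and right actions of the group of invertible elements on $\Sigma$ are jointly continuous.}

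Let $h:\bG\to\Sigma$ be a continuous homomorphism. We may assume that its image is dense, so that $h(1)$ is the unit of $\Sigma$. Take $f\in C(\Sigma)$ and put $F=f\circ h$. We shall show that $F$ extends continuously to $\Gamma$.

Fix $\varepsilon>0$. By Lawson's theorem and compactness, there is a window $w$ such that $F$ varies by at most $\varepsilon$ on each double coset $Q_wgQ_w$. Let $F(R,d)$ be one of its values on the double coset with invariants $(R,d)$.

\begin{lemma}\label{l:limits}
Let $R'$ be $0\oplus\indef R$ or $\ker R\oplus0$. Let $y$ and $y'$ be limit points of $F(R,d)$ and $F(R',d)$ as $d\to\infty$. Then $|y-y'|\le2\varepsilon$.
\end{lemma}

{\sc Proof.} We treat $R'=0\oplus\indef R$; the other case follows by interchanging the two frames in each pair. Choose integers with $n\le d_1$ and $d_i+n\le d_i'<d_{i+1}$ such that
$$F(R,d_i')\to y,\qquad F(R',d_i)\to y'.$$
Identify $E$ with $\F^n$ and use (\ref{eq:kappa}). Write $L=\prod_{s\ge1}\F e_s$, and write a complement of $L$ as $C\oplus\la f_1,f_2,\dots\ra$.

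Let $K_d$ be the lattice obtained from $L$ by replacing $e_s$ with $f_s$ for $s\le d$. Let $K_d'$ be obtained by replacing $e_s$ with $e_s+f_s$ for $s\le d$. These lattices have measure $|L|$, and
$$K_d+K'_{d'}=L+\la f_1,\dots,f_{\max(d,d')}\ra.$$
Define frames $x_i=(K_{d_i},\varphi_i)$ and $x_j'=(K'_{d_j'},\varphi_j')$ by
$$\varphi_i(u)=\kappa u+\sum_{s=1}^nu_sf_{d_i+s}+K_{d_i},\qquad
\varphi_j'(u')=\kappa'u'+\sum_{s=1}^nu_s'e_s+K'_{d_j'}.$$
The vectors $f_{d_i+1},\dots,f_{d_i+n}$ lie in $K_{d_i}+K'_{d_j'}$ if $i\le j$. If $i>j$, they are independent modulo $K_{d_i}+K'_{d_j'}+C$. Therefore the invariants of $(x_i,x_j')$ are
$$(R,d_j')\ \text{ for } i\le j,\qquad (R',d_i)\ \text{ for } i>j.$$

Write $x_i=g_ix_0$ and $x_j'=g_j'x_0$. Along a free ultrafilter, let $h(g_i^{-1})\to\xi$ and $h(g_j')\to\xi'$. By separate continuity,
$$\lim_i\lim_jF(g_i^{-1}g_j')=f(\xi\xi')=\lim_j\lim_iF(g_i^{-1}g_j').$$
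The left side is within $\varepsilon$ of $y$, and the right side is within $\varepsilon$ of $y'$. \hfill$\square$

\sm
{\sc Proof of Theorem \ref{th:universal}.b.} Fix a limit point $y_0$ of $F(0,d)$. Apply the lemma twice, passing from $R$ to $0\oplus\indef R$ and then to $0$. For every $R$, all limit points of $F(R,d)$ lie within $4\varepsilon$ of $y_0$. So $|F(R,d)-y_0|\le5\varepsilon$ outside a finite set of admissible pairs.

Define $\Phi$ on $\Gamma_w\cup\{0\}$ by $\Phi(q^{-d}T_R)=F(R,d)$ on this finite set and $\Phi=y_0$ elsewhere. The function $\gamma\mapsto\Phi(\theta_w\gamma\theta_w)$ is continuous on $\Gamma$. By (\ref{eq:compress}), it differs from $F$ on $\bG$ by at most $6\varepsilon$. As $\varepsilon\to0$ these functions converge uniformly, since $\bG$ is dense. So $F$ extends to $\Gamma$.

The functions $f\in C(\Sigma)$ embed $\Sigma$ as a closed subset of a product of discs. Hence $h$ extends to a continuous map $\Gamma\to\Sigma$. Density and separate continuity show that the extension is unique and multiplicative. \hfill$\square$

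\punct{The spectrum of the central element.}\label{ss:Z}
Let $\pi$ be a unitary representation of $\bG$ in a Hilbert space $\cH$. Extend it to $\Gamma$. By continuity, $\pi(\gamma^*)=\pi(\gamma)^*$. Put
$$p_w=\pi(\theta_w),\qquad Z=\pi(q^{-1}\cdot1).$$
The $p_w$ are orthogonal projections increasing to $1$. The operator $Z$ is a self-adjoint contraction commuting with $\pi(\Gamma)$.

The range of $p_w$ is the space of $Q_w$-fixed vectors. Indeed, $g\theta_w=\theta_w$ for $g\in Q_w$. Conversely, take $g_m\in\bG$ with $g_m\to\theta_w$. Since $\theta_w$ is isolated in $\Gamma_w\cup\{0\}$, formula (\ref{eq:compress}) gives $g_m\in Q_w$ for large $m$. So $p_w$ fixes every $Q_w$-fixed vector.

Let $\mu$ be the M\"obius function of the lattice of subspaces of a finite-dimensional space. Recall that $\mu(S,D)=(-1)^jq^{j(j-1)/2}$, where $j$ is the codimension of $S$ in $D$. For $\dim D=m$, the $q$-binomial theorem gives
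\begin{equation}\label{eq:binomial}
\sum_{S\subset D}\mu(S,D)\,z^{\codim S}=\prod_{j=0}^{m-1}(1-q^jz).
\end{equation}

Given $w=(L,M)$ and $m\geq1$, choose a lattice $L'\subset L$ such that $D=L/L'$ has dimension $m$. Put $w'=(L',M)$ and split $E_{w'}=E\oplus D$, where $E=E_w$. Then $\theta_w$ acts on $\C[E\oplus D]$ by averaging over $D$.

For a subspace $S\subset D$, let $\vartheta_S$ be the projection onto the functions in $\C[E\oplus D]$ supported by $E\oplus S$. It is the projection attached to a window, so $\vartheta_S\in\Gamma$. We have
\begin{equation}\label{eq:theta}
\vartheta_S\vartheta_{S'}=\vartheta_{S\cap S'},\qquad
\theta_w\vartheta_S\theta_w=q^{-\codim S}\theta_w.
\end{equation}

\begin{lemma}\label{l:positive}
The operator $e_D=\sum_{S\subset D}\mu(S,D)\,\pi(\vartheta_S)$ is an orthogonal projection, and
\begin{equation}\label{eq:positive}
p_we_Dp_w=\prod_{j=0}^{m-1}(1-q^jZ)\;p_w.
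\end{equation}
The spectrum of $Z$ is contained in $\{0,1,q^{-1},q^{-2},\dots\}$.
\end{lemma}

{\sc Proof.} Consider a joint eigenspace of the commuting projections $\pi(\vartheta_S)$. By (\ref{eq:theta}), the set of $S$ with eigenvalue $1$ is either empty or of the form $\{S:S\supset S_0\}$. So $e_D$ acts there by $0$ or by $\sum_{S\supset S_0}\mu(S,D)\in\{0,1\}$. Formula (\ref{eq:positive}) follows from (\ref{eq:theta}) and (\ref{eq:binomial}).

Letting $p_w\to1$, we get $\prod_{j<m}(1-q^jZ)\ge0$ for all $m$. Taking $m=1$ and $S=0$ in (\ref{eq:theta}), we get $Zp_w=p_w\pi(\vartheta_0)p_w\ge0$, and so $Z\ge0$. If $q^{-k-1}<z<q^{-k}$ with $k\geq0$, then $\prod_{j<k+2}(1-q^jz)<0$. Such a $z$ is not in the spectrum. \hfill$\square$

\sm
The spectrum is countable, so $\cH$ is the direct sum of the eigenspaces of $Z$. They are invariant. It remains to treat the cases $Z=q^{-k}$ and $Z=0$.

\punct{The case $Z=q^{-k}$.}
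Fix $w$. For a subspace $R\subset E\oplus E$ put
$$[R]=q^{kd}\,\pi(q^{-d}T_R).$$
This operator does not depend on the choice of an admissible $d$.

\begin{lemma}\label{l:vanish}
If $\dim R>k$, then $\sum_{S\subset R}\mu(S,R)\,[S]=0$.
\end{lemma}

{\sc Proof.} Use the construction of Subsect. \ref{ss:Z} with $m=\dim R$, and identify $D$ with $R$. The product in (\ref{eq:positive}) contains the factor $1-q^kZ=0$. Since $e_D$ is an orthogonal projection, $e_Dp_w=0$.

Define an operator $B=\theta_{w'}B\theta_{w'}$ by
$$BF(u,r)=\sum_{u':\,(u,u')\in R}F\bigl(u',(u,u')\bigr),\qquad F\in\C[E\oplus D].$$
It is the operator $T_{\widetilde R}$ of the window $w'$, where
$$\widetilde R=\bigl\{\bigl((u,r),(u',(u,u'))\bigr):\ (u,u')\in R,\ r\in D\bigr\}.$$
Hence $q^{-d}B\in\Gamma$ for large $d$.

For $f\in\C[E]$ and $S\subset R$ we have $\vartheta_Sf(u,r)=f(u)I_S(r)$, so $B\vartheta_Sf=T_Sf$. Thus $B\vartheta_S\theta_w=T_S$, and
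$$[S]=q^{kd}\,\pi(q^{-d}B)\,\pi(\vartheta_S)\,p_w.$$
The sum in the lemma equals $q^{kd}\pi(q^{-d}B)\,e_Dp_w=0$. \hfill$\square$

\sm
Let $\cB_w$ be the algebra of operators in $\C[E^k]$ commuting with $\GL(k,\F)$. We extend them by zero to $L^2(\V^k)$.

The matrix of $T_R^{\otimes k}$ is the indicator function of $R^k\subset(E\oplus E)^k$. By M\"obius inversion, the matrix of
$$O_R=\sum_{S\subset R}\mu(S,R)\,T_S^{\otimes k}$$
is the indicator function of the set of $k$-tuples that span $R$. This set is empty for $\dim R>k$. For $\dim R\le k$, these sets are exactly the orbits of $\GL(k,\F)$ on $(E\oplus E)^k$. So the $O_R$ with $\dim R\le k$ form a basis of $\cB_w$.

Define a linear map $\varpi_w$ on this basis by $\varpi_w(O_R)=\sum_{S\subset R}\mu(S,R)[S]$. By Lemma \ref{l:vanish}, this formula holds for all $R$. Inverting it, we get $\varpi_w(T_R^{\otimes k})=[R]$, that is,
\begin{equation}\label{eq:varpi}
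\varpi_w(\gamma^{\otimes k})=\pi(\gamma)\qquad\text{for }\gamma\in\Gamma_w.
\end{equation}
The operators $\gamma^{\otimes k}$, $\gamma\in\Gamma_w$, span $\cB_w$ and are closed under products and adjoints. Hence $\varpi_w$ is a $*$-homomorphism, and in particular a contraction. By (\ref{eq:varpi}), $\varpi_{w'}$ extends $\varpi_w$ for $w\le w'$.

We obtain a representation $\varpi$ of the norm closure $\cB$ of $\bigcup_w\cB_w$. It is nondegenerate, because $p_w\to1$. Since $\theta_w^{\otimes k}\to1$ strongly, $\cB$ consists of all compact operators in $L^2(\V^k)$ that commute with $\GL(k,\F)$. So $\cB$ is the direct sum of the algebras of compact operators in the spaces $\cH_{k,\sigma}$.

A nondegenerate representation of this algebra is a direct sum of copies of the $\cH_{k,\sigma}$. Passing to the strong limit in
$$p_w\pi(g)p_w=\varpi\bigl((\theta_wg\theta_w)^{\otimes k}\bigr),$$
we see that $\pi$ is the corresponding direct sum of copies of the $\pi_{k,\sigma}$.

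We now check a) and c) for the first series. The map $\gamma\mapsto\gamma^{\otimes k}$ is weakly continuous, so it is the extension to $\Gamma$ of the representation in $L^2(\V^k)$. In particular, $Z=q^{-k}$ there. The von Neumann algebra generated by $\bG$ contains every $\cB_w$, and hence $\cB$. So the $\pi_{k,\sigma}$ are irreducible and pairwise inequivalent. They are nonzero because $\GL(k,\F)$ has a free orbit on $E^k$ when $\dim E\ge k$.

\punct{The case $Z=0$.}\label{ss:zero}
Let $w=(L,M)$ and $w'=(L',M')$ be any two windows. We claim that
\begin{equation}\label{eq:meet}
p_wp_{w'}=\begin{cases}p_{(L+L',\,M\cap M')}&\text{if }L+L'\subset M\cap M',\\ 0&\text{otherwise.}\end{cases}
\end{equation}
In the first case the operators $A_L,A_{L'},I_M,I_{M'}$ commute, and the identity already holds in $\Gamma$.

In the second case, passing to adjoints if necessary, we may assume that $L'\not\subset M$. Then
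$$(I_MA_{L'})^*(I_MA_{L'})=A_{L'}I_MA_{L'}=q^{-j}I_{M+L'}A_{L'},$$
where $q^j=[L':L'\cap M]>1$. As $Z=0$, we get $\pi(I_MA_{L'})=0$. But $I_MA_{L'}$ is a factor of $\theta_w\theta_{w'}=A_LI_MA_{L'}I_{M'}$. This proves (\ref{eq:meet}).

So the projections $p_w$ commute. There are finitely many windows below a given one. Let $\cH_w^\circ$ be the range of
$$p_w\prod_{w'<w}(1-p_{w'}).$$
If $w\ne w'$, then $p_wp_{w'}$ is zero or is the projection of a window strictly below one of $w$, $w'$. Hence $\cH^\circ_w\perp\cH^\circ_{w'}$. By induction on $\dim E_w$, the range of $p_w$ is spanned by the $\cH^\circ_{w'}$ with $w'\le w$. Therefore
\begin{equation}\label{eq:imprimitive}
\cH=\bigoplus_w\cH_w^\circ,\qquad \pi(g)\cH_w^\circ=\cH^\circ_{gw}.
\end{equation}
The group $\bG$ is transitive on windows of each type, and $Q_w$ acts trivially on $\cH_w^\circ$. So $\pi$ is a direct sum of representations induced from representations of the finite groups $P_w/Q_w$. Thus it is a direct sum of copies of the $\pi_{a,b,\tau}$, and Theorem \ref{th:dual}.b is proved.

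It remains to check a) and c) for $\pi=\pi_{a,b,\tau}$. The group $Q_w$ fixes $\cH_w$, so $p_w=1$ on $\cH_w$. If $\gamma\theta_w=g\theta_w$, then $\gamma$ therefore acts on $\cH_w$ as $g$.

Conversely, suppose that $\pi(\gamma)\cH_w$ is not orthogonal to some $\cH_{w'}$. Take $g_m\in\bG$ with $g_m\to\gamma$. Then $g_mw=w'$ for large $m$. Since $P_w/Q_w$ is finite, a subsequence lies in a single coset $gQ_w$. So $\gamma\theta_w=g\theta_w$. This proves c).

Take $\gamma=q^{-1}\cdot1$. Comparing norms, we get $Z=0$, which separates the two series.

Take $\gamma=\theta_{w'}$ for an arbitrary window $w'$. The equality $\theta_{w'}\theta_w=g\theta_w$ forces the range of $\theta_w$ to lie in that of $\theta_{w'}$, that is, $w\le w'$. Thus the space of $Q_{w'}$-fixed vectors is $\bigoplus_{w\le w'}\cH_w$, where $w$ has type $(a,b)$.

The minimal windows with nonzero fixed vectors are therefore those of type $(a,b)$. For such a window, the fixed vectors form the cyclic subspace $\cH_w$, on which $P_w$ acts by $\tau$. So the representation determines $(a,b,\tau)$. An operator commuting with $\bG$ preserves $\cH_w$ and is scalar there, hence scalar everywhere. Theorem \ref{th:dual} is proved. \hfill$\square$

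\punct{Proof of Corollary \ref{cor:full}.}\label{ss:full}
The group $\GL(\V)$ is the semidirect product of $\bG$ and the cyclic group generated by the multiplication $J$ by $t$. Conjugation by $g\in\GL(\V)$ extends to a continuous automorphism of $\Gamma$. It fixes $q^{-1}\cdot1$ and sends $\theta_w$ to $\theta_{gw}$. By uniqueness of extensions, in any unitary representation $\pi$ of $\GL(\V)$ the operator $\pi(g)$ commutes with $Z$ and conjugates $p_w$ to $p_{gw}$. If $\pi$ is irreducible, $Z$ is a scalar.

Let $Z=q^{-k}$. The restriction of $\pi$ to $\bG$ acts in $\bigoplus_\sigma\cH_{k,\sigma}\otimes\mathcal M_\sigma$. The operator $\pi(J)$ differs from the standard action of $J$ (the case $\zeta=1$) by a unitary operator commuting with $\bG$, that is, by unitary operators in the spaces $\mathcal M_\sigma$. Irreducibility means that $\bigoplus_\sigma\mathcal M_\sigma$ is one-dimensional. The resulting scalar is an invariant of $\pi$. This gives the list 1).

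Let $Z=0$. Then (\ref{eq:imprimitive}) holds for all $g\in\GL(\V)$. The orbits of this group on windows are indexed by $n=\dim E_w$, and the stabilizers are the $P_w$. So $\pi$ is induced from an irreducible representation $\tau$ of $P_w/Q_w$.

Conversely, such an induced representation restricts to $\bigoplus_{a\in\mathbb Z}\pi_{a,a+n,\tau}$. The summands are inequivalent, and $J$ permutes them transitively. So the representation is irreducible and determines $(n,\tau)$. \hfill$\square$

\end{document}
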